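\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmi}{\mathrm i}
\newcommand{\I}{\mathrm I}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\LR}{\Lambda_{\mathrm R}}
\newcommand{\GR}{\Gamma_{\mathrm R}}
\renewcommand{\Re}{\operatorname{Re}}
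\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}

\title[Entire solutions near an O(2) Hopf bifurcation of viscous shocks]{O(2) Hopf bifurcation of viscous shock waves:\\ entire solutions and nonexistence of a center manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pogan, Yao and Zumbrun found the exponentially localized time-periodic solutions, of nearly critical period, that arise in a transverse $O(2)$ Hopf bifurcation of a viscous shock in a channel. For Lax shocks of quasilinear hyperbolic--parabolic systems, including Eulerian gas dynamics, we remove the assumptions of localization and periodicity. Under the standard nondegeneracy conditions, every solution that stays orbitally close to the shock in $H^s$ for all time is a planar, traveling or standing wave, or a heteroclinic connection between two of these. Two waves are connected exactly when they are connected in the cubic normal form. Nevertheless, when an explicit mass defect is nonzero there is no center manifold, not even a Lipschitz one, and every localized entire solution is time-periodic. We verify all hypotheses in an explicit example. In place of a center manifold we use a reduction whose error is controlled in $L^2$ in time by the reduced vector field itself.
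\end{abstract}

\maketitle

\section{Introduction}

In this paper we classify the solutions that remain close to a planar viscous Lax shock in a periodic channel while it undergoes a transverse $O(2)$ Hopf bifurcation. Pogan, Yao and Zumbrun \cite{PYZ}, continuing work of Texier and Zumbrun \cite{TZ1,TZ2}, proved that such a bifurcation generically produces two traveling waves and a standing wave. Their theorem concerns solutions that are periodic in time, have period close to the linear one, and are small in an exponentially weighted norm. In finite dimensions a center manifold gives all small solutions at once. For shocks the essential spectrum reaches the imaginary axis, and \cite{PYZ} leaves open whether a center manifold exists.

We show that in general it does not, and that the three restrictions can be removed all the same. The obstruction is conservation of mass. The bifurcating waves carry different masses, so a transition from one to another must exchange mass with the far field, and this is too slow to take place on a Lipschitz manifold. On the other hand, very little of the energy sent into the far field returns to the shock. That is enough to make the dynamics gradient-like and to recover the connections of the normal form.

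\medskip
{\bf Notation}: We write $\T=\R/2\pi\mathbb Z$ and $\Omega=\R\times\T$. The norms of $L^2$ and $H^j$ are $\|\cdot\|$ and $\|\cdot\|_j$, and $(\cdot,\cdot)$ is the $L^2$ product. We put
\[
\langle x_1\rangle=(1+x_1^2)^{1/2},\qquad \varrho=\langle x_1\rangle^{-2},\qquad H^j_\eta=e^{-\eta\langle x_1\rangle}H^j .
\]
The mean of $w$ in $x_2$ is $w^\flat$. We fix smooth functions $\chi_\pm(x_1)\ge0$ with $\chi_++\chi_-=1$ and $\chi_\pm=1$ for $\pm x_1\ge1$. The constants $\theta,C>0$ and those implicit in $\lesssim$ are independent of the small parameters $\eps$ and $\delta$. Dependence on $\eps$ is usually suppressed.

\subsection{Equations and assumptions}
Let $\bar u^\eps(x_1)$ be standing shock profiles, with end states $u_\pm^\eps$ and jump $[u]=u_+-u_-\ne0$, of
\begin{equation}\label{sys}
u_t+\sum_j\partial_jF^j(\eps;u)=\sum_{j,k}\partial_j\big(B^{jk}(\eps;u)\partial_ku\big),\qquad x\in\Omega,\quad u\in\R^n .
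\end{equation}

\subsubsection{Structural conditions}
Near the closure of the range of the profile we assume the following.
\begin{enumerate}
\item[(A1)] There are a change of variables $u=U(W)$, $W=(W^\I,W^\II)$, and an invertible block lower triangular matrix $P(W)$ with these properties. The matrix $A^0=PU_W$ is block diagonal, symmetric and positive definite. The matrices $A^j=PF^j_uU_W$ have symmetric upper left blocks $A^j_{11}$. Finally, $PB^{jk}U_W=\diag(0,\beta^{jk})$. The block $W^\I$ may be absent.
\item[(A2)] $A^1_{11}$ is definite, and $\sum\xi_j\xi_k\,v\cdot\beta^{jk}v\ge\theta|\xi|^2|v|^2$ for real $\xi,v$.
\item[(A3)] At the end states $W_\pm$ the $A^j$ are symmetric, and for $\xi\in\R^2\setminus\{0\}$ no eigenvector of $\sum\xi_j(A^0)^{-1}A^j$ has vanishing second block.
\end{enumerate}
With $a^j=(A^0)^{-1}A^j$ and $b^{jk}=(A^0)^{-1}\diag(0,\beta^{jk})$, the system becomes
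\begin{equation}\label{W}
W_t=\cF(W):=-\sum a^j(W)\partial_jW+\sum b^{jk}(W)\partial_j\partial_kW+\big(0,Q(W)[\nabla W,\nabla W]\big).
\end{equation}
Let $\bar W$ be the profile in these variables, $L=\cF'(\bar W)$, and $L_k$ the restriction of $L$ to the mode $e^{\rmi kx_2}$. We assume further:
\begin{enumerate}
\item[(H0)] All coefficients and the profiles are $C^\infty$, also in $\eps$, and $\bar W-W_\pm$ decays exponentially with all derivatives as $x_1\to\pm\infty$.
\item[(H1)] For $(\eps,u)$ near $(0,u^0_\pm)$ the eigenvalues of $F^1_u$ are real, nonzero, semisimple and of constant multiplicity.
\item[(H2)] The profile is a one-dimensional transversal intersection of the unstable manifold of $u_-$ and the stable manifold of $u_+$ in the profile ODE. This is the Lax case.
\item[(B1)] There is an orthogonal involution $M$ with $M\bar W=\bar W$ and $U(MW)=MU(W)$ such that $\cF$ commutes with $(SW)(x)=MW(x_1,-x_2)$.
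\end{enumerate}
An eigenvalue $\alpha$ of $F^1_u(u_\pm)$ is \emph{outgoing} if $\pm\alpha>0$ and \emph{incoming} otherwise. Let $\mathcal O_\pm$ be the sum of the outgoing eigenspaces. The spectral hypothesis is imposed at $\eps=0$ only.
\begin{enumerate}
\item[(D)] $\R^n=\mathcal O_-\oplus\mathcal O_+\oplus\R[u]$. The only eigenvalues of the $L_k$ in $\Re\lambda\ge0$ are $0$, for $k=0$, and $\pm\rmi\omega_0$, for $|k|=k_*$, where $\omega_0,k_*>0$. The latter are algebraically simple for $L_{\pm k_*}$.
\end{enumerate}
The first part of (D) is the Liu--Majda condition. Together with (H2) it expresses that the one-dimensional Evans function has a simple zero at the origin \cite{ZS}. So (D) is the spectral scenario of \cite{PYZ} for Lax shocks, without the crossing condition.

\subsection{O(2) Hopf bifurcation}
By (A3), the limiting eigenvalue ODEs are hyperbolic for $k\neq0$ and $\Re\lambda\ge0$. Hence $\rmi\omega_0$ continues to a simple eigenvalue $\lambda(\eps)$ of $L_{k_*}$. Its right and left eigenfunctions are smooth in $\eps$ and decay exponentially with all derivatives. We write $\gamma=\Re\lambda(\eps)$.

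Let $e_1$ be the corresponding eigenfunction of $L$, and $\ell_1$ the left eigenfunctional with $\ell_1e_1=1$. Put
\[
e_2=Se_1,\qquad \ell_2=\ell_1S,\qquad \ell_0w=(w,\bar W')/\|\bar W'\|^2,\qquad E(z)=2\Re(z_1e_1+z_2e_2).
\]
For $z\in\C^2$ let $r=(|z_1|,|z_2|)$. The normal form of the bifurcation \cite{CK} is
\begin{equation}\label{nf}
\begin{gathered}
\dot z=N(z):=\big(z_1\,p(r_1^2,r_2^2),\ z_2\,p(r_2^2,r_1^2)\big),\\
p(I_1,I_2)=\lambda(\eps)+\Lambda I_1+\Gamma I_2+O(|I|^2).
\end{gathered}
\end{equation}
Its amplitudes solve $\dot r=g(r):=\big(r_1\Re p(r_1^2,r_2^2),\,r_2\Re p(r_2^2,r_1^2)\big)$. With $\LR=\Re\Lambda$ and $\GR=\Re\Gamma$, the cubic truncation of this system is
\begin{equation}\label{V0}
\dot r=-\nabla V_0(r),\qquad V_0=-\tfrac12\gamma|r|^2-\tfrac14\LR|r|^4+\tfrac12(\LR-\GR)r_1^2r_2^2 .
\end{equation}
We shall use two nondegeneracy conditions, both at $\eps=0$:
\[
\text{(G1)}\quad \LR\ne0\ \text{ and }\ \LR+\GR\ne0;\qquad\qquad\text{(G2)}\quad\LR\ne\GR .
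\]
Under (G1), $g$ has a small nontrivial zero on each axis exactly when $\gamma\LR<0$, and one on the diagonal exactly when $\gamma(\LR+\GR)<0$. These zeros are unique and of size $|\gamma|^{1/2}$. We call them \emph{traveling} and \emph{standing}, and we call $r=0$ \emph{planar}.

\subsection{Statement of the main result}
Fix an integer $s\ge4$. A \emph{solution} satisfies $W-\bar W\in C_tH^s$ and $\nabla W^\II\in L^2_{t,\rm loc}H^s$. It is \emph{entire} if it is defined for all $t\in\R$. The Cauchy problem is locally well posed in this class, and solutions continue as long as they remain in
\[
\cU_\delta=\Big\{W:\ \inf_{y\in\R}\|W(\cdot+y,\cdot)-\bar W\|_s<\delta\Big\}
\]
with $\delta$ small \cite{Kaw}.

\begin{theorem}\label{main}
Assume {\rm(A1)--(A3), (H0)--(H2), (B1)} and {\rm(D)}. There exist $\eta,C>0$, vector fields $N$ of the form \eqref{nf}, and maps $\Phi(z)=\bar W+E(z)+O(|z|^2)$ from a neighborhood of $0\in\C^2$ into $\bar W+H^{s+2}_\eta$, such that the following holds for every small $\delta>0$ and all $|\eps|\le\eps_0(\delta)$.

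\smallskip
{\rm(i) Reduction.} If $\dot z=N(z)$ and $g(r)=0$, then $\Phi(z(t))$ solves \eqref{W}. We call these solutions and their translates \emph{waves}. Every solution lying in $\cU_\delta$ for $t_0\le t\le t_1$ has the form $W(t,x_1+y(t),x_2)=\Phi(z(t))+w(t)$, where
\begin{align}
\|w(t_1)\|_s^2+\int_{t_0}^{t_1}\big(\|\nabla w\|_{s-1}^2+\dot y^2\big)dt&\le C\|w(t_0)\|_s^2+C\int_{t_0}^{t_1}|z|^2|g(r)|^2dt,\label{red1}\\
\int_{t_0}^{t_1}|\dot z-N(z)|^2dt&\le C\delta^2\Big(\|w(t_0)\|_s^2+\int_{t_0}^{t_1}|g(r)|^2dt\Big).\label{red2}
\end{align}

{\rm(ii) Gradient structure.} Assume {\rm(G1)}. There is a function $V=V_0+O(|\gamma|^3)$ with the following property. If a solution remains in $\cU_\delta$ as $t\to+\infty$, or as $t\to-\infty$, then in that limit $\|w\|_s\to0$, $g(r)\to0$, and $V(r)$ converges. An entire solution in $\cU_\delta$ is a wave, or else the limit of $V(r)$ at $+\infty$ is strictly smaller than at $-\infty$.

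In particular, every periodic solution in $\cU_\delta$, of any period, is a wave. If $\Lambda\ne\Gamma$ at $\eps=0$, those with period near $2\pi/\omega_0$ are the planar, traveling and standing waves. If $\LR<0$ and $\LR+\GR<0$, there is $\delta_1>0$, independent of $\eps$, such that all solutions starting in $\cU_{\delta_1}$ remain in $\cU_\delta$.

\smallskip
{\rm(iii) Entire solutions.} Assume {\rm(G1)} and {\rm(G2)}. Every entire solution in $\cU_\delta$ is a planar, traveling or standing wave, or a \emph{connection}: $\|w\|_s\to0$ and $r(t)\to r^\pm$ as $t\to\pm\infty$, where $r^-\ne r^+$ are zeros of $g$. A connection from $r^-$ to $r^+$ exists if and only if $V(r^-)>V(r^+)$, that is, if and only if \eqref{V0} has the corresponding heteroclinic orbit.

\smallskip
{\rm(iv) Nonexistence of a center manifold.} Assume {\rm(G1)}, {\rm(G2)}, and that the mass defect
\[
\mathfrak m:=\lim_{\rho\to0}\frac1{2\pi\rho^2}\int_0^{2\pi}\!\!\int_\Omega\Big(U\big(\Phi(\rho e^{\rmi\tau},\rho e^{\rmi\tau})\big)-\bar u\Big)dx\,d\tau\,\Big|_{\eps=0}
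\]
does not belong to $\R[u]$. Then every entire solution in $\cU_\delta$ with $\sup_t\|\langle x_1\rangle(W-\bar W)\|<\infty$ is a wave, hence stationary or time-periodic. Along every connection, $\int_\R\|w\|^2dt=\infty$. If a nonplanar wave exists, then there is no constant $C_\eps$ such that
\begin{equation}\label{lip}
\|W-\tilde W\|\le C_\eps\sum_{j=0}^2|\ell_j(W-\tilde W)|
\end{equation}
for all values $W,\tilde W$ of entire solutions in $\cU_\delta$ that lie within $\delta$ of $\bar W$ in $H^s$.
\end{theorem}

A center manifold for the family of translates of $\bar W$, as for any relative equilibrium \cite{SSW}, would contain all entire solutions in some $\cU_\delta$. Near $\bar W$ it would be a Lipschitz graph over the coordinates $(\ell_0,\ell_1,\ell_2)$. This is what (iv) excludes. Section \ref{s:ex} gives a semilinear parabolic system that satisfies all the hypotheses, with arbitrarily prescribed $\Lambda,\Gamma$ and with $\mathfrak m\notin\R[u]$.

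\subsection{Discussion and open problems}
The bifurcation theorems of \cite{TZ1,TZ2,SS,PYZ} classify solutions that are assumed to be periodic, with period in a bounded range. Steady transverse bifurcation is treated in \cite{M}. Beck, Sandstede and Zumbrun \cite{BSZ} proved that a spectrally stable time-periodic shock of a one-dimensional semilinear system is stable under localized perturbations. Center manifold descriptions are available for model problems with a spectral gap \cite{Y}. We know of no earlier classification of entire solutions, or construction of connections, near a bifurcating viscous shock.

Several ingredients are borrowed. Section \ref{s:en} is a version of the damping estimate of Mascia and Zumbrun \cite{MZ}, which combines Goodman's weight \cite{Go} with Kawashima's compensator. Section \ref{s:red} works in spaces of time-periodic functions, as Sandstede and Scheel do \cite{SS}. It avoids loss of derivatives by keeping the transport terms in the linear operator, as Kagei and Nishida do for Poiseuille flow \cite{KN}. The functional in Lemma \ref{l:far} is a Glimm potential \cite{Gl} for energy densities, similar to those of \cite{IT,WZ}. Unweighted estimates with a dynamic shift are central to the work of Kang and Vasseur \cite{KV}. Spatial averaging and truncated entropies are used for barotropic Navier--Stokes shocks in \cite{X}, much as in the forward half of Lemma \ref{l:decay}. That excess mass leaves a shock in slowly decaying waves goes back to Liu \cite{Liu}.

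We do not need the linearity of the hyperbolic fluxes assumed in \cite{PYZ}. In other respects our hypotheses are narrower. We do not treat overcompressive shocks, or constraints and augmented variables, and we assume $C^\infty$ coefficients and constant multiplicity. Convergence in Theorem \ref{main} is modulo translations and phases, and we do not claim that these converge. We also leave open whether the set of entire solutions is a topological manifold.

\section{Energy estimates}\label{s:en}

For a function $Z(t,x)$ near $\bar W$, let $L_Z$ be $L$ with its principal coefficients evaluated at $Z$:
\[
L_Zw=-\sum a^l(Z)\partial_lw+\sum b^{lk}(Z)\partial_l\partial_kw+c^0(x_1)w+\sum c^l(x_1)\partial_lw .
\]
The matrices $c^0,c^1,c^2$ decay exponentially with all derivatives, and the first block rows of $c^1,c^2$ vanish. Define
\begin{gather*}
\cD^2=\|\varrho w\|^2+\|\nabla w\|_{s-1}^2+\|\nabla w^\II\|_s^2,\qquad \|f\|_*=\|f^\I\|_s+\|f^\II\|_{s-1},\\
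\cE_0=\sum_\pm\big(A^0(W_\pm)\chi_\pm w,\chi_\pm w\big).
\end{gather*}
Then $\cE_0$ is equivalent to $\|w\|^2$. The inequalities of Hardy, Poincar\'e and Sobolev give
\begin{equation}\label{hardy}
\|\langle x_1\rangle^{-1}w\|+\|w-w^\flat\|\lesssim\|\varrho w\|+\|\nabla w\|,\qquad \|\nabla w\|_{L^\infty}\lesssim\cD,\qquad\|w\|_{L^\infty}^2\lesssim\|w\|_s\cD .
\end{equation}

\begin{lemma}\label{l:damp}
Let $s\ge4$, let $|\eps|+|\sigma(t)|+\|Z-\bar W\|_s+\|Z_t\|_{L^\infty}\le\delta$ with $\delta$ small, and let
\[
w_t=L_Zw+\sigma(t)\cdot\nabla w+f .
\]
There is a quadratic form $\cH(w)$, depending on $Z(t)$, such that
\begin{equation}\label{damp1}
\dot\cH+\theta\cD^2\lesssim\|\nabla w^\II\|^2+\|\varrho w\|^2+\|f\|_*^2 .
\end{equation}
For $C_1$ large, $\cE=\cH+C_1\cE_0$ is equivalent to $\|w\|_s^2$ and
\begin{equation}\label{damp2}
\dot\cE+\theta\cD^2\lesssim\|\varrho w\|^2+\|f\|_*^2+\|w\|\|f\|+\delta\|w\|^2 .
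\end{equation}
The last term can be omitted if $Z=\bar W$ and $\sigma=0$.
\end{lemma}

\begin{proof}
The computations are justified by Friedrichs mollification. Fix $1\le j\le s$ and put
\[
\cR_j=\|\nabla^jw^\II\|^2+\sum_{i<j}\|\varrho\nabla^iw\|^2+\delta\cD^2+\cD\|f\|_*+\|f\|_*^2 .
\]
For $|\alpha|=j$, the function $w_\alpha=\partial^\alpha w$ solves the same equation with source $\partial^\alpha f$ plus commutators. The commutators with $L$ are bounded pointwise by $C\varrho^2(|\nabla^{j+1}w^\II|+\sum_{i\le j}|\nabla^iw|)$. Those with $L_Z-L$ are $O(\delta\cD)$ in $L^2$ by Moser's inequality.

Let $\phi'=\pm K\varrho^2\phi$ and $\phi(0)=1$, with the sign that makes $\phi'A^1_{11}$ negative. The weight $\phi(x_1)$ is bounded above and below. We differentiate $\cH_j^1=\sum_{|\alpha|=j}(\phi A^0(Z)w_\alpha,w_\alpha)$ and integrate by parts. The symmetric parts of the $A^l(Z)$ give $(\phi'A^1w_\alpha,w_\alpha)$ and terms $\int\phi\,O(\varrho^2+\delta)|w_\alpha|^2$. Their skew parts are $O(\varrho^2+\delta)$ and have zero upper left block. In these, in the terms $c^l\partial_lw_\alpha$, and in $\partial^\alpha f^\II$, we can therefore place one derivative on $w_\alpha^\II$. To the viscous term we apply G\aa rding's inequality for $\phi^{1/2}w_\alpha^\II$. Apart from $(\phi'A^1_{11}w_\alpha^\I,w_\alpha^\I)$, every term containing a derivative of $\phi$ has a factor $w_\alpha^\II$ or $\sigma$. Young's inequality thus gives
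\[
\dot\cH^1_j+\theta\int\phi\big(K\varrho^2|\nabla^jw|^2+|\nabla^{j+1}w^\II|^2\big)\le C\int\phi\varrho^2|\nabla^jw|\big(|\nabla^jw|+|\nabla^{j+1}w^\II|\big)+C_K\cR_j
\]
with $\theta,C$ independent of $K$. Fixing $K$ large, we obtain
\begin{equation}\label{good}
\dot\cH^1_j+\theta\big(\|\varrho\nabla^jw\|^2+\|\nabla^{j+1}w^\II\|^2\big)\lesssim\cR_j .
\end{equation}

By (A3) and \cite{SK}, there are real skew matrices $K_\pm(\xi)$, odd and homogeneous of degree one, such that
\[
\Re\Big(\bar v\cdot K_\pm(\xi)\sum\xi_la^l(W_\pm)v\Big)\ge|\xi|^2\big(\theta|v|^2-C|v^\II|^2\big).
\]
For $|\alpha|=j-1$, the function $v=\chi_\pm\partial^\alpha w$ satisfies
\[
\Big\|v_t+\sum a^l(W_\pm)\partial_lv\Big\|^2\lesssim\|\varrho\nabla^jw\|^2+\|\nabla^{j+1}w^\II\|^2+\cR_j .
\]
Let $\cH_j^2$ be the sum over $\alpha$ and $\pm$ of $-(\rmi K_\pm(D)v,v)$. By Plancherel's theorem, $\dot\cH^2_j+\theta\|\nabla^jw\|^2$ is bounded by the same right side. Adding a small multiple of this to \eqref{good} gives a form $\cH_j$ with
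\[
\dot\cH_j+\theta\big(\|\nabla^jw\|^2+\|\nabla^{j+1}w^\II\|^2\big)\lesssim\cR_j .
\]
Then $\cH=\sum\kappa^j\cH_j$ satisfies \eqref{damp1} if first $\kappa$ and then $\delta$ is small. Since $|\cH_j^2|\lesssim\|w\|_j\|w\|_{j-1}$, interpolation gives the equivalence of norms.

Finally, the symmetric $L^2$ estimate for $\chi_\pm w$, with coefficients frozen at $W_\pm$, gives
\[
\dot\cE_0+\theta\|\nabla w^\II\|^2\lesssim\|\varrho w\|\cD+\|w\|(\|f\|+\delta\cD).
\]
The term $\delta\cD$ is absent if $Z=\bar W$ and $\sigma=0$. This yields \eqref{damp2}.
\end{proof}

\section{O(2) bifurcation: the reduced equations}\label{s:red}

In this section we construct $\Phi$ and $N$. We begin with the mode that is independent of $t$ and $x_2$. Let $\cP$ be the linearization at $\bar W$ of $W\mapsto B^{11}\partial_1U(W)-F^1(U(W))$. For $w=w(x_1)$ we then have $U_W(\bar W)L_0w=(\cP w)'$.

\begin{lemma}\label{l:mean}
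Let $\eps=0$.

{\rm(a)} For small $\eta>0$ and $f\in H^j_\eta(\R)$, $j\geq1$, the equation $\cP w=f$ has a solution in $H^j_\eta(\R)$. It is unique up to multiples of $\bar W'$.

{\rm(b)} The space $\mathcal K=\{w(x_1):\ w'\in H^1,\ L_0w\in\C\bar W',\ \ell_0w=0\}$ is finite dimensional, and its elements have limits $w_\pm$ at $\pm\infty$. If $U_W(W_\pm)w_\pm$ is outgoing for both signs, then $w=0$.
\end{lemma}

\begin{proof}
By (A1) and (A2), the first block of $\cP w=f$ determines $w^\I$ algebraically. The second block is then an ODE $(w^\II)'=G(x_1)w^\II+\tilde f$.

The limits $G(\pm\infty)$ are hyperbolic. Indeed, an eigenvalue $\rmi\xi$ gives $v\ne0$ with $\rmi\xi\diag(0,\beta^{11})v=A^1v$. Pairing with $v$ and taking imaginary parts gives $\xi v^\II=0$. Hence $A^1v=0$, contrary to (H1).

By (H2), the homogeneous solutions decaying at $+\infty$ and those decaying at $-\infty$ together span all solutions, and the two spaces intersect in the line of $\bar W'$. The first fact makes $\partial_1-G$ onto in $L^2$ and in slightly weighted spaces \cite{Pa}. The second identifies its kernel. This proves (a).

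If $w\in\mathcal K$ and $L_0w=-\sigma\bar W'$, then $\cP w=c-\sigma\bar u$ for a constant vector $c$. So $\mathcal K$ is finite dimensional. Since $w=O(\langle x_1\rangle^{1/2})$, hyperbolicity shows that $w$ has limits and that $w'\to0$. Therefore $F^1_u(u_\pm)U_W(W_\pm)w_\pm=\sigma u_\pm-c$. If both limits are outgoing, we subtract these two equations and use (D) to get $\sigma=0$ and $w_\pm=0$. Then $c=0$, so $w\in\C\bar W'$, and $\ell_0w=0$ gives $w=0$.
\end{proof}

Fix a scalar $\psi\in C_c^\infty(\R)$ such that $\int\psi\,U_W(\bar W)dx_1$ is invertible. For $v(\tau,x)$, $2\pi$-periodic in $\tau$, and for $h\in\C^2$, $\mu\in\R^n$, let
\[
\cT(v,h,\mu)=\Big(\omega v_\tau+c\,\partial_2v-L_Zv+E(e^{\rmi\tau}h)-\psi\mu,\ \int_\T e^{-\rmi\tau}(\ell_1v,\ell_2v)\frac{d\tau}{2\pi},\ \int_\T\ell_0v\,\frac{d\tau}{2\pi}\Big).
\]
We use the spaces
\begin{align*}
\cX^j&=\{v\in C(\T;H^j_\eta):\ \nabla v^\II\in L^2(\T;H^j_\eta),\ v_\tau\in L^2(\T;H_\eta^{j-2})\}\times\C^2\times\R^n,\\
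\cY^j&=L^2(\T;H^j_\eta\times H^{j-1}_\eta)\times\C^2\times\R ,
\end{align*}
where the two Sobolev indices in $\cY^j$ refer to the two blocks.

\begin{lemma}\label{l:inv}
Given $j_*\ge6$, there are $\eta,\delta_*>0$ with the following property. Let $Z-\bar W\in C(\T;H^{j_*})$ and
\[
|\eps|+|\omega-\omega_0|+|c|+\sup_\tau\big(\|Z-\bar W\|_{j_*}+\|Z_\tau\|_{L^\infty}\big)\le\delta_* .
\]
Then for $6\le j\le j_*$ and $Y\in\cY^j$, the equation $\cT X=Y$ has a unique solution $X\in\cX^j$, and $\|X\|_{\cX^j}\lesssim\|Y\|_{\cY^j}$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\cT_0$ be the operator with $\eps=c=0$, $\omega=\omega_0$ and $Z=\bar W$. We show that it has a bounded inverse in the norm of $L^2(\T;H^i_\eta)$, for $4\le i\le j_*+3$.

Suppose $(\lambda-L)w=f$ with $\Re\lambda\ge0$. Applying \eqref{damp2}, with $s=i$, to $e^{\lambda t}w$, and using the equation, we get
\[
\cD^2\lesssim\|\varrho w\|^2+\|f\|_i^2+\|w\|\|f\|,\qquad|\lambda|\|w\|\lesssim\cD+\|f\| .
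\]
So $\|w\|_i+\|w^\II\|_{i+1}\le C_\lambda(\|f\|_i+\|\varrho w\|)$ for $\lambda\ne0$. For large $|\lambda|$ the constant is uniform and the compact term $\|\varrho w\|$ can be dropped. Thus $\lambda-L$ is semi-Fredholm on $H^i$ for $\Re\lambda\geq0$, $\lambda\neq0$. Its index is zero because $L$ generates a semigroup. On the subspace $w^\flat=0$ we have $\|w\|\lesssim\cD$, and the same holds at $\lambda=0$.

Now expand in the modes $e^{\rmi l\tau}$. By (D), the problems with $|l|\ge2$, and the part of the problem $l=0$ with zero mean in $x_2$, are uniformly invertible in $H^i$. For $l=\pm1$, the unknown $h$ and the conditions on $\ell_1v,\ell_2v$ remove the cokernel and the kernel. Conjugation by $e^{\eta\langle x_1\rangle}$ changes all these problems by $O(\eta)(\|w\|_i+\|w^\II\|_{i+1}+|h|)$. They therefore remain uniformly invertible for small $\eta$.

The remaining mode reads $(\cP v)'=-U_W(\bar W)(f+\psi\mu)$. There is exactly one $\mu$ for which the right side has zero integral. We integrate and apply Lemma \ref{l:mean}(a), fixing the free multiple of $\bar W'$ by the condition on $\ell_0v$.

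\emph{Step 2.} Let $J=e^{\nu^2\Delta}$. The form $\cE$ is built from derivatives, Fourier multipliers, the smooth cutoffs $\chi_\pm$ and the Lipschitz matrices $\phi A^0(Z)$. Commutators of $J$ with the last two are $O(\nu)$. Hence, for $s=j$, the polarization of $\cE$ satisfies
\[
\cE(w,J^2w)\ge\cE(Jw)-C\nu\|w\|_j^2 .
\]
Also $\|w\|\le\|Jw\|+C\nu\|w\|_1$. Take $K$ large and then $\nu$ small. By \eqref{damp2}, adding $-KJ^2w$ to the right side of the equation in Lemma \ref{l:damp} gives
\[
\dot\cE+\theta(\cD^2+\|w\|^2)\lesssim\|f\|_*^2 .
\]
This inequality absorbs the $O(\eta)$ terms produced by conjugation. It also shows that the period map is a contraction. So, with $\tilde J=Ke^{-\eta\langle x_1\rangle}J^2e^{\eta\langle x_1\rangle}$, the periodic problem
\begin{equation}\label{damped}
(\omega\partial_\tau+c\,\partial_2-L_Z+\tilde J)v=f
\end{equation}
has a unique solution, and $\|(v,0,0)\|_{\cX^j}\lesssim\|(f,0,0)\|_{\cY^j}$.

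\emph{Step 3.} Given $Y$ with first component $f$, let $v$ solve \eqref{damped} and put $X_1=(v,0,0)$. The first component of $Y-\cT X_1$ is $\tilde Jv$, which is smooth in $x$. By Step 1, $X_2=\cT_0^{-1}(Y-\cT X_1)$ is bounded in $L^2(\T;H^{j+3}_\eta)\cap H^1(\T;H_\eta^{j+1})$. Therefore
\[
\|\cT(X_1+X_2)-Y\|_{\cY^j}=\|(\cT-\cT_0)X_2\|_{\cY^j}\lesssim\delta_*\|Y\|_{\cY^j},
\]
and a Neumann series gives a bounded right inverse.

If $\cT X=0$, Step 2 bounds $\|X\|_{\cX^j}$ by $\|v\|_{L^2(\T;H^0_\eta)}+|h|+|\mu|$. Step 1, applied to $\cT_0X=(\cT_0-\cT)X$ with $i=j-2$, bounds this by $C\delta_*\|X\|_{\cX^j}$. So $X=0$.
\end{proof}

\begin{proposition}\label{p:Phi}
There are $\Phi$ and $p$, of class $C^{10}$ in all arguments including $\eps$, with $\Phi(0)=\bar W$ and $D\Phi(0)=E$, such that
\begin{equation}\label{res}
\cR(z):=\cF(\Phi(z))-D\Phi(z)N(z)\quad\text{satisfies}\quad\|\cR(z)\|_{H^{s+2}_\eta}\lesssim|z||g(r)| .
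\end{equation}
Under $\Phi$, the reflection $S$ corresponds to $z_1\leftrightarrow z_2$, and translation by $\vartheta$ in $x_2$ corresponds to $z\mapsto(e^{\rmi k_*\vartheta}z_1,e^{-\rmi k_*\vartheta}z_2)$.
\end{proposition}

\begin{proof}
For given $\varpi=(z,\omega,c,\eps)$ near $(0,\omega_0,0,0)$, we look for $\Psi=\bar W+v$ solving
\begin{equation}\label{LS}
\omega\Psi_\tau+c\,\partial_2\Psi=\cF(\Psi)-E(e^{\rmi\tau}h)+\psi\mu .
\end{equation}
More precisely, we solve $\cT X=(\mathcal Q(v),z,0)$ with $Z=\bar W+v$, where $\mathcal Q(v)=\cF(\bar W+v)-L_{\bar W+v}v$. The first block of $\mathcal Q$ contains no derivatives of $v$, and the second only first derivatives. So $\mathcal Q:H^j_\eta\to H^j_\eta\times H_\eta^{j-1}$ is smooth and vanishes to second order.

Take $j_*$ large and iterate, evaluating $Z$ and $\mathcal Q$ at the previous iterate. By Lemma \ref{l:inv} the iterates are $O(|z|)$ in $\cX^{j_*}$, and the equation gives $\|v_\tau\|_{L^\infty}\lesssim|z|$. For $j<j_*$ we have
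\[
\|(L_Z-L_{\tilde Z})v\|_{H_\eta^j\times H_\eta^{j-1}}\lesssim\|Z-\tilde Z\|_j\|v\|_{H_\eta^{j+1}} .
\]
Hence the iteration contracts in $\cX^{j_*-1}$. The same estimate shows that the limit $X(\varpi)$ is the only small solution in that space.

Write the equation as $\mathcal N(\varpi,X)=0$. The map $\mathcal N$ is smooth from $\R^7\times\cX^{j+2}$ to $\cY^j$. For $6\le j\le j_*-2$, the derivative $\mathcal N_X$ at the solution is $\cT$ plus an operator $\cX^j\to\cY^j$ of norm $O(|z|)$. It therefore has a bounded inverse $\cY^j\to\cX^j$. Subtracting the equations for two values of $\varpi$ shows that $X$ is Lipschitz into $\cX^{j_*-3}$. Taylor's formula then shows that $X$ is differentiable into $\cX^{j_*-5}$, with derivative $-\mathcal N_X^{-1}\mathcal N_\varpi$. Taking difference quotients in this formula, each further derivative in $\varpi$ costs a fixed number of derivatives in $x$. For $j_*$ large, $X$ is thus as smooth as we wish with values in $\cX^{s+4}$.

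By uniqueness, $X$ is equivariant under translations in $\tau$ and $x_2$, and under $S$ combined with $c\mapsto-c$. An even $C^{2k}$ function is a $C^k$ function of the square of its argument \cite{Wh}. Consequently
\[
h_1=z_1H(r_1^2,r_2^2,\omega,c,\eps),\qquad h_2=z_2H(r_2^2,r_1^2,\omega,-c,\eps).
\]
To first order in $z$, the solution is $v=E(e^{\rmi\tau}z)$, and $H(0,0,\omega,c,\eps)=\lambda(\eps)-\rmi(\omega+k_*c)$. By the implicit function theorem we can choose $(\omega,c)$, as functions of $(r_1^2,r_2^2,\eps)$, so that both values of $H$ are real. Exchanging $r_1$ and $r_2$ preserves $\omega$ and reverses $c$. Define
\[
p=H+\rmi(\omega+k_*c),\qquad\Phi(z)=\Psi|_{\tau=0}.
\]
Then $|h|=|g(r)|$. By equivariance, the left side of \eqref{LS} at $\tau=0$ equals $D\Phi(z)(N(z)-h)$. Thus
\[
\cR=(E-D\Phi(z))h-\psi\mu .
\]
Finally, multiply \eqref{LS} by $U_W(\Psi)$ and integrate over $\T\times\Omega$. By \eqref{sys} and the Rankine--Hugoniot condition, $\iint U_W(\Psi)(\psi\mu-E(e^{\rmi\tau}h))=0$. Since $E$ has zero mean in $x_2$ and $\Psi-\bar W=O(|z|)$, we get $|\mu|\lesssim|z||h|$. This proves \eqref{res}.
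\end{proof}

\section{Estimates on the remainder}\label{s:rem}

Let $W$ be a solution in $\cU_\delta$, with $|\eps|\le\delta$. The implicit function theorem gives unique $C^1$ functions $y(t)$, $z(t)$ such that
\[
W(t,x_1+y,x_2)=\Phi(z)+w,\qquad\ell_0w=\ell_1w=\ell_2w=0,\qquad|z|+\|w\|_s\lesssim\delta .
\]
Put $\zeta=\dot z-N(z)$ and $\Upsilon=|z||g(r)|$. Then
\begin{equation}\label{w}
w_t-\dot y\,\partial_1w=\cF(\Phi+w)-\cF(\Phi)+\dot y\,\partial_1\Phi-D\Phi\,\zeta+\cR .
\end{equation}
The $L^2$ norm of $\cF(\Phi+w)-\cF(\Phi)-Lw$ is at most $C(|z|+\|w\|_s)(\|\varrho w\|+\|\nabla w\|_1)$. We apply the $\ell_j$ to \eqref{w}, using $|\ell_0Lw|\lesssim\|\varrho w\|$ and $\ell_jLw=\ell_j\bar W'=0$ for $j=1,2$. This gives
\begin{equation}\label{mod}
|\dot y|\lesssim\|\varrho w\|+\delta\|\nabla w\|_1+\Upsilon,\qquad|\zeta|\lesssim(|z|+\|w\|_s)\min(\cD,\|w\|_s)+\Upsilon ,
\end{equation}
and therefore
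\begin{equation}\label{wlin}
\|w_t-Lw-\dot y\bar W'\|\lesssim\delta\cD+\Upsilon .
\end{equation}
Moreover, \eqref{w} has the form in Lemma \ref{l:damp}, with $Z=\Phi+w$, $\sigma=(\dot y,0)$ and
\begin{equation}\label{fstar}
\|f\|_*\lesssim\|\varrho w\|+\delta\cD+\Upsilon .
\end{equation}
Indeed, each term of $\cF(Z)-\cF(\Phi)-L_Zw$ either has a small, exponentially localized coefficient or is quadratic in $\nabla w$, and derivatives of $w$ occur only in the second block.

\subsection{The far field}
Fix a sign, let $v=\chi_\pm w$, and freeze $a^j$, $b^{jk}$ and the differentials $da^j$ at $W_\pm$. We have
\[
\chi_\pm\big(\cF(\Phi+w)-\cF(\Phi)\big)=\cF(W_\pm+v)+O(\varrho^2)(|w|+|\nabla w|+|\nabla^2w|).
\]
Expanding $\cF(W_\pm+v)$ and using \eqref{hardy} and \eqref{mod}, we obtain
\begin{equation}\label{v}
\begin{gathered}
v_t-\dot y\,\partial_1v+\sum(a^j+da^j[v])\partial_jv=\sum b^{jk}\partial_j\partial_kv+\sum\partial_jh^j+q+f,\\
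\|h\|\lesssim\delta\cD,\qquad\|q\|\lesssim\cD^2,\qquad\|f/\varrho\|\lesssim\cD+\Upsilon .
\end{gathered}
\end{equation}
Here $h=O(|v||\nabla v|)$ and $q=O(|\nabla v|^2+|v|^2|\nabla v|)$.

Write $x=x_1$, $a=a^1$ and $b=b^{11}$. The mean $m=v^\flat$ satisfies
\begin{equation}\label{m}
m_t+(a-\dot y+da[m])m_x=H_x+q+f,\qquad H=bm_x+h,
\end{equation}
with new $h,q,f$ obeying the same bounds. The terms quadratic in $v-v^\flat$ have been put into $q$.

In this subsection we use the scalar product $A^0(W_\pm)$ on $\R^n$. Then $a=\sum\alpha_i\Pi_i$ with distinct $\alpha_i$ and orthogonal projections $\Pi_i$, and the symmetric part of $b$ is nonnegative. Put $m_i=\Pi_im$ and
\[
\cB(m)=\sum_{i\ne k}\big\||m_i||m_k|\big\| .
\]
We write $\cB$ for the sum of $\cB(m)$ over both signs.

\begin{lemma}\label{l:bal}
Let $e$ be a radial $C^{1,1}$ function with $e(0)=0$ and $|e''|\le2$. If $m$ solves the first equation of \eqref{m}, with any $H,q,f$, then
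\begin{equation}\label{bal}
\partial_te(m_i)+\partial_x\big((\alpha_i-\dot y)e(m_i)+J_i\big)=-\partial_xe'(m_i)\cdot H+\Xi_i+e'(m_i)\cdot(q+f),
\end{equation}
where $|J_i|\lesssim|m_i|(|m_i||m|+|H|)$ and $\|\Xi_i\|_{L^1}\lesssim\cB(m)\|m_x\|$, uniformly in $e$.
\end{lemma}

\begin{proof}
Multiply the equation by $e'(m_i)$, which lies in the range of $\Pi_i$. We must write each term $e'(m_i)\cdot da[m_k]\partial_xm_l$ as $\partial_xO(|m_i|^2|m|)$ plus a term of the type $\Xi_i$.

If $k\ne i$, the term is already of that type. If $k=i\ne l$, we move the derivative off $m_l$, which leaves $O(|m_i||m_l||m_x|)$. If $k=l=i$, (H1) gives $\Pi_i\,da[m_i]\Pi_i=d\alpha_i[m_i]\Pi_i$, so the term equals $d\alpha_i[m_i]\,\partial_xe(m_i)$. For a simple eigenvalue this is the derivative of a function $O(|m_i|^3)$.

For a multiple eigenvalue it vanishes, by Boillat's observation. In conservative variables, eigenvectors $v,\tilde v$ for $\alpha_i$ satisfy $d\alpha_i[v]\tilde v=\Pi_iF^1_{uu}[v,\tilde v]=d\alpha_i[\tilde v]v$, and they can be chosen independent.
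\end{proof}

For the actual $m$ we have $\|H\|\lesssim\cD$. Hence
\begin{equation}\label{L1}
\|\text{right side of \eqref{bal}}\|_{L^1}\lesssim\cD^2+\cB^2+\Upsilon^2 .
\end{equation}
Let $\Pi^\pm_{\rm in}$ be the sum of the incoming projections at $W_\pm$. We measure the incoming part of $w$ by
\[
I_R(w)^2=\sum_\pm\frac1R\int_{R<\pm x<2R}|\Pi^\pm_{\rm in}w^\flat|^2dx .
\]

\begin{lemma}\label{l:far}
There are functionals $0\le\cG(w)\lesssim\|w\|^4$ and, for large $R$, $0\le\mathcal I_R(w)\lesssim\|w\|^2$, such that
\begin{align}
\tfrac d{dt}\big(\cE+\delta^{-1}\cG\big)+\theta\big(\cD^2+\delta^{-1}\cB^2\big)&\lesssim\|\varrho w\|^2+\Upsilon^2,\label{total}\\
\tfrac d{dt}\mathcal I_R+\theta I_R^2&\lesssim\big(R^{-1/3}+\delta R^{1/3}\big)\cD^2+\cB\cD+\Upsilon^2 .\label{in}
\end{align}
All constants are independent of $R$.
\end{lemma}

\begin{proof}
For $\alpha_i>\alpha_k$ let $\cG_{ik}=\iint_{x<x'}|m_i(x)|^2|m_k(x')|^2dx\,dx'$. By \eqref{bal} with $e=|\cdot|^2$, and by \eqref{L1},
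\[
\dot\cG_{ik}+(\alpha_i-\alpha_k)\int|m_i|^2|m_k|^2\le\int\big(|J_i||m_k|^2+|J_k||m_i|^2\big)+C\delta^2(\cD^2+\cB^2+\Upsilon^2).
\]
The integral on the right is $O(\delta\cB^2+\delta\cB\cD)$. So the sum $\cG$ of all $\cG_{ik}$, over both signs, satisfies
\begin{equation}\label{G}
\dot\cG+\theta\cB^2\lesssim\delta^2(\cD^2+\Upsilon^2).
\end{equation}

Next multiply \eqref{v} by $v$ and insert $v=m+(v-m)$ in the cubic term. The terms linear in $v-m$ integrate to zero. Those containing $v-m$ at least twice are $O(\delta\cD^2)$. The remaining term is $O(\cB\cD)$ by the proof of Lemma \ref{l:bal}. Thus
\[
\dot\cE_0+\theta\|\nabla w^\II\|^2\lesssim\|\varrho w\|(\cD+\Upsilon)+\delta\cD^2+\cB\cD .
\]
Combining this with \eqref{damp1}, \eqref{fstar} and $\delta^{-1}$ times \eqref{G} gives \eqref{total}.

For \eqref{in} we first decouple the viscosity at low frequencies. Let $b_0=\sum\Pi_ib\Pi_i$, and choose a matrix $K$ with $Ka-aK=b-b_0$. Let $\nu=R^{-1/3}$, and let $\varphi_\nu(x)=\nu\varphi(\nu x)$ be a mollifier supported in $|x|\le1/\nu$. Put
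\[
\tilde m=\Theta m:=(1+K\partial_x)\varphi_\nu*m .
\]
Then $\Theta=1+\partial_xT$, where $T$ is convolution with a kernel of $L^1$ norm $O(1/\nu)$. So $d=\tilde m-m$ satisfies $\|d\|+\|d\|_{L^\infty}\lesssim\cD/\nu$. Direct computation gives
\begin{align*}
\Theta(-am_x+bm_{xx})+a\tilde m_x-b_0\tilde m_{xx}&=(Kb-b_0K)\,\partial_x^3\varphi_\nu*m,\\
\Theta(da[m]m_x)-da[\tilde m]\tilde m_x&=\partial_x\big(T(da[m]m_x)-da[m]d\big)+da[m_x]d-da[d]\tilde m_x .
\end{align*}
Hence $\tilde m$ solves the first equation of \eqref{m} with $b_0\tilde m_x+\tilde h$, $\tilde q$, $\Theta f$ in place of $H$, $q$, $f$, and
\[
\|\tilde h\|\lesssim(\nu+\delta/\nu)\cD,\qquad\|\tilde q\|\lesssim\cD^2/\nu,\qquad\cB(\tilde m)\lesssim\cB+\delta\cD/\nu .
\]

Let $\phi$ be smooth, bounded and nondecreasing, with $\phi'$ bounded, $\phi=0$ on $(-\infty,\frac12]$ and $\phi'\ge1$ on $[1,2]$. Let $\mathcal I_R$ be the sum of $\int\phi(\pm x/R)|\tilde m_i|^2$ over both signs and all incoming $i$. We integrate \eqref{bal} for $\tilde m$ against $\phi(\pm x/R)$.

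Since $\pm\alpha_i<0$, the flux contributes at most $-\theta R^{-1}\int\phi'(\pm x/R)|\tilde m_i|^2+CR^{-1}\cD^2$. The term with $b_0$ is nonpositive. The terms with $\tilde h$, $\tilde q$ and $\Xi_i$ are $O((\nu+\delta/\nu)\cD^2+\cB\cD)$. The term with $\Theta f$ is at most
\[
C\|\langle x\rangle^{-1}\tilde m\|\,\|\langle x\rangle\Theta f\|_{L^2(|x|>R/2)}\lesssim(\nu R)^{-1}\cD(\cD+\Upsilon).
\]
Finally, replacing $\tilde m$ by $m$ on $R<\pm x<2R$ costs $R^{-1}\|d\|^2\lesssim R^{-1/3}\cD^2$. This proves \eqref{in}.
\end{proof}

\subsection{The shock layer}
The spectral hypothesis lets us bound $w$ near the shock by its incoming part.

\begin{lemma}\label{l:near}
There are $C_0,R_0$ such that for all $R\ge R_0$ and $\kappa>0$ there are $C_*,\eps_*>0$ with the following property. Let $|\eps|\le\eps_*$, $\Re\lambda\ge0$ and $\sigma\in\C$. Let $w\in H^2(\Omega;\C^n)$ have real and imaginary parts annihilated by $\ell_0,\ell_1,\ell_2$. Then
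\[
\|\varrho w\|\le C_0I_R(w)+\kappa\|\nabla w\|_1+C_*\|(\lambda-L)w-\sigma\bar W'\| .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:mean}(b), the seminorms $I_R$ converge to a norm on $\mathcal K$ as $R\to\infty$. Choose $C_0,R_0$ so that $\|\varrho w\|\le\frac12C_0I_R(w)$ on $\mathcal K$ for all $R\ge R_0$.

Suppose the claim fails for some $R$ and $\kappa$. Then there are $\eps_k\to0$ and $\lambda_k,\sigma_k,w_k$ with
\[
\|\varrho w_k\|=1,\quad C_0I_R(w_k)\le1,\quad\kappa\|\nabla w_k\|_1\le1,\quad\|(\lambda_k-L)w_k-\sigma_k\bar W'\|\to0 .
\]
The sequence $Lw_k$ is bounded in $L^2$. Applying $\ell_0$ shows that $\sigma_k$ is bounded. Hence $\lambda_kw_k$ is bounded in $L^2$, and so $\lambda_k$ is bounded. By \eqref{hardy} and Rellich's theorem we can pass to a limit with
\[
\|\varrho w\|=1,\quad C_0I_R(w)\le1,\quad\nabla w\in H^1,\quad(\lambda-L)w=\sigma\bar W'\quad\text{at }\eps=0 .
\]

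If $\lambda\ne0$, then $w\in H^2$ and $w-\sigma\bar W'/\lambda\in\ker(\lambda-L)$. By (D), $w$ is a combination of $\bar W'$, $e_j$ and $\bar e_j$, and the constraints force $w=0$. If $\lambda=0$, the nonzero Fourier modes of $w$ lie in $H^2$ and vanish by (D). Then $w\in\mathcal K$, so $\|\varrho w\|\le\frac12$. Both cases contradict $\|\varrho w\|=1$.
\end{proof}

\begin{proposition}\label{p:rem}
If $\delta$ is small and the solution lies in $\cU_\delta$ on $[t_0,t_1]$, then
\[
\|w(t_1)\|_s^2+\int_{t_0}^{t_1}(\cD^2+\cB^2)\,dt\lesssim\|w(t_0)\|_s^2+\int_{t_0}^{t_1}\Upsilon^2dt .
\]
\end{proposition}

\begin{proof}
Take $t_0=0$. Continue $w$ beyond $t_1$ as the solution of the linear equation
\[
w_t=Lw-(\ell_0Lw)\bar W' .
\]
This equation generates a $C_0$ semigroup on $H^s\cap\bigcap_j\ker\ell_j$. Let $\beta_*$ be the larger of its growth bound and $0$. For $t>t_1$, the proof of Lemma \ref{l:far} applies with all nonlinear terms absent. It gives \eqref{total} and \eqref{in} with $\cG,\cB,\Upsilon$ replaced by zero, and we adopt this convention for $t>t_1$.

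For $\beta>\beta_*$ write $\mathcal A[\,\cdot\,]=\int_0^\infty e^{-2\beta t}(\cdot)\,dt$, and consider the finite quantities
\[
X=\sup_te^{-2\beta t}\|w\|_s^2+\mathcal A\big[\beta\|w\|_s^2+\cD^2+\delta^{-1}\cB^2\big],\qquad Y=\|w(0)\|_s^2+\mathcal A[\Upsilon^2].
\]
Integrating \eqref{total} and \eqref{in}, and using $\cG(t_1)\ge0$, we get
\[
X\lesssim Y+\mathcal A[\|\varrho w\|^2],\qquad\mathcal A[I_R^2]\lesssim Y+\big(R^{-1/3}+\delta R^{1/3}+\delta^{1/2}\big)X .
\]
Now apply Lemma \ref{l:near} to the Laplace transform of $w(t)-e^{-t}w(0)$ on the line $\Re\lambda=\beta$. By Plancherel's theorem and \eqref{wlin},
\[
\mathcal A[\|\varrho w\|^2]\lesssim\mathcal A[I_R^2]+\kappa^2X+(1+C_*^2)(Y+\delta^2X).
\]
The implicit constants in these three inequalities do not depend on $R$, $\kappa\le1$ or $\beta$. We choose $R$ large and $\kappa$ small, and then $\delta$ small. This gives $X\lesssim Y$, uniformly in $\beta>\beta_*$.

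It remains to show that $\beta_*=0$. Suppose $\beta_*>0$. Apply the bound to purely linear solutions and let $\beta\downarrow\beta_*$. Then $e^{-\beta_*t}w$ belongs to $L^2(0,\infty;H^s)$ for all data. By Datko's theorem \cite{Da}, a $C_0$ semigroup all of whose orbits are square integrable has negative growth bound. This contradicts the definition of $\beta_*$. So $\beta_*=0$, and we conclude by letting $\beta\downarrow0$.
\end{proof}

\begin{lemma}\label{l:decay}
If the solution lies in $\cU_\delta$ on a half-line, and $\Upsilon$ is square integrable there, then $\|w(t)\|_s\to0$ at the infinite end.
\end{lemma}

\begin{proof}
By Proposition \ref{p:rem}, $\vartheta=\cD^2+\cB^2+\Upsilon^2$ is integrable on the half-line. Choose times $t_k$ tending to the infinite end with $\cD(t_k)\to0$. Then $\|m(t_k)\|_{L^\infty}\to0$ by \eqref{hardy}. By \eqref{L1}, $|\frac d{dt}\int e(m_i)|\le C\vartheta$, uniformly in $e$. Let $e_\kappa(m)=(|m|-\kappa)_+^2$.

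On a negative half-line, take $e=e_\kappa$. Since $e_\kappa(m_i(t_k))=0$ for large $k$, we get $\int e_\kappa(m_i(t))\le C\int_{-\infty}^t\vartheta$. Letting $\kappa\to0$ shows that $\|m_i(t)\|\to0$ as $t\to-\infty$.

On a positive half-line, take $e=|\cdot|^2-e_\kappa$. This gives
\[
\limsup_k\|m_i(t_k)\|^2\le\int\big(|m_i(t)|^2-e_\kappa(m_i(t))\big)dx+C\int_t^\infty\vartheta .
\]
The right side tends to zero if we let first $\kappa\to0$ and then $t\to\infty$.

In both cases $\|w(t_k)\|_s\lesssim\|w^\flat(t_k)\|+\cD(t_k)\to0$. Now apply Proposition \ref{p:rem} with $t_0=t_k$.
\end{proof}

\section{Proof of the main result}

Part (i) follows from Propositions \ref{p:Phi} and \ref{p:rem} and from \eqref{mod}. By equivariance, a wave with $z_1=0$ or $z_2=0$ is indeed a traveling wave in $x_2$.

\subsection{Gradient structure}
Assume (G1). Lemma \ref{l:V} provides a function $V$ with $|\nabla V+g|\le\frac14|g|$. The function $r(t)$ is Lipschitz, and $|\dot r-g(r)|\le|\zeta|$ almost everywhere. So $\frac d{dt}V(r)\le-\frac12|g|^2+2|\zeta|^2$. By \eqref{red2}, for small $\delta$,
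\begin{equation}\label{lyap}
V(r(t_1))+\frac14\int_{t_0}^{t_1}|g(r)|^2dt\le V(r(t_0))+C\delta^2\|w(t_0)\|_s^2 .
\end{equation}
If the solution stays in $\cU_\delta$ on a half-line, then $g(r)$ is square integrable there. Being Lipschitz, it tends to zero. Lemma \ref{l:decay} gives $\|w\|_s\to0$, and then \eqref{lyap} shows that $V(r)$ converges.

For an entire solution, let $t_0\to-\infty$ and $t_1\to+\infty$ in \eqref{lyap}. Either the limit of $V$ drops strictly, or $g(r)\equiv0$. In the second case \eqref{red1} and \eqref{red2}, with $t_0\to-\infty$, give $w=0$, $\dot y=0$ and $\dot z=N(z)$. The solution is then a wave.

If a wave with $r_1r_2\ne0$ has period near $2\pi/\omega_0$, its two frequencies agree. Hence
\[
0=p(r_1^2,r_2^2)-p(r_2^2,r_1^2)=(\Lambda-\Gamma+o(1))(r_1^2-r_2^2),
\]
and $r_1=r_2$ if $\Lambda\ne\Gamma$.

Finally, let $\LR<0$ and $\LR+\GR<0$, so that $V\ge\theta|r|^4-C\gamma^2$. For data in $\cU_{\delta_1}$, \eqref{lyap} and \eqref{red1} give $|z|^4+\|w\|_s^2\lesssim\delta_1^2+\gamma^2$ as long as the solution is in $\cU_\delta$. If $\delta_1$ and $\eps_0$ are small, it never leaves. This proves (ii).

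\subsection{Connections}
Assume (G1) and (G2). By Lemma \ref{l:V}, the only zeros of $g$ are the planar, traveling and standing ones. The classification in (iii), and the necessity of $V(r^-)>V(r^+)$, therefore follow from (ii). It remains to construct the connections, and we may assume $\gamma\ne0$.

In this subsection we measure $z$ and $r$ in units of $|\gamma|^{1/2}$, time in units of $|\gamma|^{-1}$, and $V$ in units of $\gamma^2$. Call a solution \emph{prepared} if $w(0)=0$. For small $\eps$, \eqref{lyap}, \eqref{red1} and \eqref{mod} show the following. As long as $r$ stays in a fixed bounded set, a prepared solution remains within $O(|\gamma|^{1/2})$ of the translates of $\bar W$ and satisfies
\begin{equation}\label{shadow}
V(r(t))\le V(r(0)),\qquad|\dot r-g(r)|\lesssim|\gamma|^{1/2}\Big(|g(r)|+\big(V(r(0))-V(r(t))\big)^{1/2}\Big).
\end{equation}
It also depends continuously on $z(0)$. Fix $\kappa>0$ small, independent of $\eps$. We record three consequences of \eqref{shadow}.

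\smallskip
(a) On bounded time intervals, $r$ follows \eqref{V0} up to an error that tends to zero with $\eps$. It crosses any fixed compact curve transverse to $-\nabla V_0$ in the direction of that field. In particular, it cannot leave the $\kappa$-disc around a sink.

\smallskip
(b) \emph{Let $r^-$ be a source and $0<\kappa'<\kappa$. Every point $r$ of the quadrant with $|r-r^-|=\kappa$ is the first exit point from the $\kappa$-disc of a prepared solution with $|r(0)-r^-|=\kappa'$.}

Indeed, $V(r(0))\le V(r^-)$, so the error in \eqref{shadow} is $O(|\gamma|^{1/2}|r-r^-|)$. Hence $|r-r^-|$ increases exponentially until it reaches $\kappa$. For $r^-$ planar, traveling (on the first axis) or standing, use respectively the coordinates
\[
z\in\C^2,\qquad(r_1-r_1^-,\ z_1z_2/r_1)\in\R\times\C,\qquad r-r^-\in\R^2 .
\]
In each case their norm is $|r-r^-|$. Normalize the data by $z_1>0$ in the second case and by $z_1,z_2>0$ in the third, so that they form a sphere. The evolution is a homotopy, avoiding the origin, from the inclusion of this sphere to the exit map. The exit map thus has degree one and is onto.

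\smallskip
(c) \emph{Suppose a sequence of prepared solutions has $r(0)\to r^-$ and $V(r(0))<V(r^-)$, and has $r(t)$ in a fixed compact set $K$ for $t\ge0$. Suppose the only zeros in $K$ with potential below $V(r^-)$ are $r^+$ and possibly its mirror image. Then there is a connection from $r^-$ to $r^+$.}

Indeed, by (ii) each solution converges to a zero other than $r^-$. Translate time so that it first leaves the $\kappa$-disc around $r^-$ at $t=0$, and space so that $y(0)=0$. By \eqref{shadow} and Gronwall's inequality, the initial times tend to $-\infty$. The solutions are bounded in $H^s$, and their time derivatives in $H^{s-2}$, on compact time intervals. So a subsequence converges weakly in $H^s$ and locally in $C_tH^{s-1}_{\rm loc}$. By uniqueness for the Cauchy problem the limit is an entire solution, and it lies in $\cU_\delta$. The parameters $(y,z)$ converge because the $\ell_j$ are localized. The limit is not a wave, since $|r(0)-r^-|=\kappa$. Its amplitude lies in the closed $\kappa$-disc for $t\le0$ and in $K$ for all $t$. By (ii) it connects $r^-$ to $r^+$ or to its mirror image. If these two differ, then $r^-$ is symmetric, and we apply $S$ if necessary.

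\smallskip
We now verify the hypothesis of (c) for every pair with $V(r^-)>V(r^+)$, using the values and types of the zeros in \eqref{table}. The two traveling zeros have equal potential. By symmetry it suffices to consider the one on the first axis, $(\rho,0)$.

{\bf Case 1.} \emph{Planar and standing.} Take data with $z_1=z_2$ between the two zeros. The solution is $S$-invariant, so $r$ stays on the diagonal. The first inequality in \eqref{shadow} confines it to a compact segment $K$.

{\bf Case 2.} \emph{Planar to traveling}, so $\gamma>0>\LR$. If $\GR<\LR$, then $(\rho,0)$ is a sink. By (b) there are solutions leaving the $\kappa$-disc around $0$ on the first axis. By (a) they are trapped near $(\rho,0)$. We take for $K$ a thin neighborhood of the segment between the two zeros.

If $\GR>\LR$, let $K=[0,\rho+\kappa]\times[0,\kappa^2]$. The field points strictly inward on the right side of $K$ and strictly outward on the top. Suppose all prepared solutions starting on a small sphere $|z|=\kappa'$ left $K$. The value of $z_2/|z_2|$ at exit would define a continuous map $S^3\to S^1$. By equivariance it has degree $\pm1$ on an orbit of the $x_2$-translations. This is impossible, because the orbit is contractible in $S^3$. So some solution stays in $K$.

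{\bf Case 3.} \emph{Traveling to planar}, so $\gamma<0<\LR$. If $\GR>\LR$, then $(\rho,0)$ is a source and $0$ is a sink. We argue with (b) and (a) as in Case 2.

If $\GR<\LR$, \eqref{V0} shows that $V_0$, restricted to the arc $|r|=\rho$, has nondegenerate global minima at the endpoints. The endpoints are critical points of $V$, which is symmetric and $C^2$-close to $V_0$. So $V\ge V(\rho,0)$ on the arc. Solutions starting on the axis just inside it therefore stay in $K=\{|r|\le\rho\}$. A standing zero, if there is one, has higher potential.

{\bf Case 4.} \emph{Traveling and standing, both present.} If $\gamma>0$, then $r^-$ is a saddle and $V$ is coercive. We take data near $r^-$ with smaller potential, and $K=\{V\le V(r^-)\}$.

If $\gamma<0$, then $r^-$ is a source. Consider the sphere of data in (b). By (a), the solutions that exit radially inward enter the $\kappa$-disc around $0$, and those that exit radially outward cross a fixed large circle. Both boundaries are crossed transversally. So reaching one of them first defines two disjoint, nonempty, open subsets of a connected sphere. Hence some solution stays in the annulus $K$ between them.

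\smallskip
The same arguments apply to the cubic normal form, for which \eqref{shadow} is trivial, and $V$ and $V_0$ order the zeros in the same way. This proves (iii).

\subsection{Mass balance}
We return to unscaled variables. Let $\cM(z)=\int_\Omega(U(\Phi(z))-\bar u)\,dx$, and let $\bar\cM$ be its average over $z\mapsto e^{\rmi\tau}z$. Then $\bar\cM$ is a $C^1$ function of $(r_1^2,r_2^2,\eps)$ that vanishes at $r=0$. Exchanging $r_1$ and $r_2$ multiplies it by $M$. Therefore
\[
(1+M)\bar\cM=(\mathfrak m+o(1))|r|^2 .
\]
Where $g(r)=0$, the mass $\cM$ is invariant under the flow and under $x_2$-translations, so $\cM=\bar\cM$. At the three types of zeros, $|r|^2$ equals $0$, $-(1+o(1))\gamma/\LR$ and $-(2+o(1))\gamma/(\LR+\GR)$. Now use (G2), $M[u]=[u]$ and $\mathfrak m\notin\R[u]$. It follows that \emph{the masses at the two ends of any connection differ modulo $\R[u]$}.

Consider a connection. Take $\phi\in C_c^\infty(\R)$ equal to $1$ near $0$, and let
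\[
\cM_R(t)=\int_\Omega\phi(x_1/R)\big(U(\Phi(z)+w)-\bar u\big)dx .
\]
We differentiate using \eqref{sys} in the moving frame. The total flux of $\bar u$ is constant, and $\Phi-W_\pm$ decays exponentially. The motion of the frame contributes $2\pi\dot y[u]$, up to terms supported where $\phi(x_1/R)$ is not constant. Hence, modulo $\R[u]$,
\begin{equation}\label{mass}
|\dot\cM_R|\lesssim e^{-\theta R}+R^{-1/2}\|w\|_1,\qquad|\cM_R-\cM(z)|\lesssim e^{-\theta R}+R^{1/2}\|w\| .
\end{equation}

Suppose $\int_\R\|w\|^2dt<\infty$. Then also $\int_\R\|w\|_1^2dt<\infty$, by \eqref{red1}. As $T\to\infty$ there are times $\pm t_\pm\in[T,2T]$ with $T\|w(t_\pm)\|^2\to0$. Put $R=AT$, integrate \eqref{mass} over $[t_-,t_+]$, and let $T\to\infty$. The masses at the two ends then differ by $O(A^{-1/2})$ modulo $\R[u]$. Since $A$ is arbitrary, this is a contradiction. So $\int_\R\|w\|^2dt=\infty$.

Suppose next that $\|\langle x_1\rangle(W-\bar W)\|$ is bounded along a connection. Since $[u]\ne0$, the shift $y$ is bounded, and so is $\|\langle x_1\rangle w\|$. Together with $\|w\|\to0$, this gives $\|w\|_{L^1}\to0$ as $t\to\pm\infty$. Letting $R\to\infty$ in the first bound of \eqref{mass} shows that the total mass is constant modulo $\R[u]$. So the end masses agree, which is again a contradiction. By (iii), every such localized entire solution is a wave.

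Finally, suppose a nonplanar wave exists. By (iii) there is a connection. The zeros of $g$ are nondegenerate, so for each $t$ there is $\tilde z$ with $g(\tilde r)=0$ and $|z(t)-\tilde z|\le C'_\eps|g(r(t))|$. Both $\Phi(z(t))+w(t)$ and $\Phi(\tilde z)$ are values of entire solutions in $\cU_\delta$, and for large $|t|$ both lie within $\delta$ of $\bar W$. Since $\ell_jw=0$, \eqref{lip} would give $\|w(t)\|\le C''_\eps|g(r(t))|$ for large $|t|$. The right side is square integrable by \eqref{lyap}, and the left side is not. This proves (iv) and completes the proof of Theorem \ref{main}. \qed

\section{Gas dynamics and an explicit example}\label{s:ex}

\subsection{Gas dynamics}
Consider the compressible Navier--Stokes equations in Eulerian coordinates, with positive viscosities and heat conductivity. Assume a thermodynamically consistent equation of state with $p_\rho>0$ and $e_T>0$. Take the density for $W^\I$, and the velocity and temperature for $W^\II$. Then (A1), (A3) and the ellipticity in (A2) are classical \cite{Kaw}. The scalar $A^1_{11}$ is a positive multiple of the normal velocity, which does not vanish because the mass flux through the shock is a nonzero constant. The characteristic speeds have multiplicities $1,2,1$. In a frame with zero tangential velocity, (B1) holds with $M$ reversing that component. So Theorem \ref{main} applies to every smooth family of transversal Lax profiles satisfying (D).

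\subsection{A system with no center manifold}
For unknowns $u,c\in\R$ and $A,B\in\C$, consider the real $6\times6$ system
\begin{equation}\label{ex}
\begin{aligned}
u_t+\partial_1(u^2)&=\Delta u,\\
A_t+\partial_1A+\rmi\,\partial_2\big[(1-u^2)(\nu^2+\nu+\alpha|A|^2+\beta|B|^2)A\big]&=\Delta A,\\
B_t+\partial_1B-\rmi\,\partial_2\big[(1-u^2)(\nu^2+\nu+\alpha|B|^2+\beta|A|^2)B\big]&=\Delta B,\\
c_t+\partial_1(3c+|A|^2+|B|^2)&=\Delta c .
\end{aligned}
\end{equation}
Here $\nu=\frac32+\eps+\rmi$ and $\alpha,\beta\in\C$. The profile is $u=-\tanh x_1$, $A=B=c=0$.

\begin{proposition}
System \eqref{ex} satisfies {\rm(A1)--(A3), (H0)--(H2), (B1)} and {\rm(D)}, with $k_*=1$, $\omega_0=3$ and $\gamma=3\eps+\eps^2$. Moreover $\mathfrak m\notin\R[u]$, and every pair $(\Lambda,\Gamma)\in\C^2$ occurs at $\eps=0$ for suitable $\alpha,\beta$.
\end{proposition}

\begin{proof}
The viscosity is the identity. At the end states $F^1_u$ is diagonal and $F_u^2=0$. Near them the speeds are $2u$, $1$ (four times) and $3$. The matrix $M$ exchanges $A$ and $B$. The unstable manifold of $u_-$ is open and the stable manifold of $u_+$ is a curve, which gives (H2). The space $\mathcal O_-$ is trivial, $\mathcal O_+$ consists of the $(A,B,c)$-directions, and $[u]$ is in the $u$-direction. This gives the first part of (D).

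The eigenvalue problem decouples, and the $c$-equation has no eigenvalues. We use the P\"oschl--Teller spectrum: for $\Re\mu\ge-\frac12$ and $\Re\varkappa>0$, the equation
\[
\phi''+\mu(\mu+1)\sech^2(x)\,\phi=\varkappa^2\phi
\]
has a solution decaying at both ends exactly when $\mu-\varkappa\in\{0,1,2,\dots\}$.

For the $u$-equation, the substitution $\sech(x_1)\phi(x_1)e^{\rmi kx_2}$ gives $\mu=1$ and $\varkappa^2=\lambda+k^2+1$. For the $A$-equation, the substitution $e^{x_1/2}\phi(x_1)e^{\rmi kx_2}$ gives
\[
\mu+\tfrac12=\sqrt{\tfrac14+k(\nu^2+\nu)},\qquad\varkappa^2=\lambda+k^2+\tfrac14 .
\]
For $\Re\lambda\ge0$ we have $\Re\varkappa\ge1$ in the first case and $\Re\varkappa\ge\frac12$ in the second. So an $L^2$ eigenfunction requires $\phi$ to decay at both ends. The $u$-equation thus yields only $\lambda=0$, $k=0$.

In the $A$-equation at $\eps=0$ we have $\nu^2+\nu=\frac{11}4+4\rmi$. For $k=0$ there is no admissible $\varkappa$. For $k<0$ the radicand has negative real part, so $\Re\varkappa^2<0$. For $k\ge2$ the radicand is $k(2+\rmi)^2-\frac{k-1}4$. Its root has real part at most $2\sqrt k$ and imaginary part at least $\sqrt k$. Hence
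\[
\Re\lambda\le(2\sqrt k-\tfrac12)^2-k-k^2-\tfrac14=-\sqrt k\,(\sqrt k-1)^2(\sqrt k+2)<0 .
\]
For $k=1$, the value $\varkappa=\nu-1$ is stable. The value $\varkappa=\nu$ gives $\phi=\sech^\nu$ and $\lambda(\eps)=\nu^2-\frac54$, so $\lambda(0)=3\rmi$. This eigenvalue is simple because $\int\phi^2\ne0$. Indeed, $\int\sech^{2\mu}$ is the Beta function $\mathrm B(\mu,\frac12)$, which does not vanish for $\Re\mu>0$. Reflection and conjugation account for the remaining components, and (D) follows.

In \eqref{LS} the $u$-component decouples and stays planar, so the nonlinearity in $(A,B)$ is purely cubic. Normalize $e_1$ so that the $A$-component of $E(z)$ is $z_1e^{\rmi x_2+x_1/2}\sech^\nu x_1$. Projecting onto the left eigenfunction at $\eps=0$ gives $(\Lambda,\Gamma)=(\alpha J,\beta J)$, where
\[
J=\frac{\int e^{x}\sech^{2\nu+5}x\,dx}{\int\sech^{2\nu}x\,dx}=\frac{\mathrm B(\nu+2,\frac12)}{\mathrm B(\nu,\frac12)}\ne0 .
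\]
Finally, average the $c$-component of \eqref{LS} in $(\tau,x_2)$. Integrating once over $x_1$ shows that the $c$-component of $\mu$ vanishes. Integrating again gives $3\iint c=-\iint(|A|^2+|B|^2)$. So the $c$-component of $\mathfrak m$ is negative, while that of $[u]$ is zero.
\end{proof}

\appendix
\section{A potential for the amplitude system}

At the nontrivial symmetric equilibria of \eqref{V0}, direct computation gives
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
r&\rho^2&V_0&\text{eigenvalues of }-\nabla^2V_0\\ \hline
(\rho,0)&-\gamma/\LR&\gamma^2/(4\LR)&2\LR\rho^2,\quad(\GR-\LR)\rho^2\\
(\rho,\rho)&-\gamma/(\LR+\GR)&\gamma^2/(2\LR+2\GR)&2(\LR+\GR)\rho^2,\quad2(\LR-\GR)\rho^2
\end{array}
\end{equation}

\begin{lemma}\label{l:V}
Assume {\rm(G1)}. For small $\eps$ there is a $C^2$ function $V$ on a fixed neighborhood of $0$ in the quadrant such that
\[
|\nabla V+g|\le\tfrac14|g|,\qquad|\nabla^j(V-V_0)|\lesssim|\gamma|^{3-j/2}\quad(j\le2).
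\]
Under {\rm(G2)}, $V$ is symmetric, and the zeros of $g$ are exactly the planar, traveling and standing ones. For $\gamma\ne0$ they are then nondegenerate, of the same types as for \eqref{V0}.
\end{lemma}

\begin{proof}
The field $\tilde g=g+\nabla V_0$ satisfies $|\nabla^j\tilde g|\lesssim|r|^{5-j}$ for $j\le4$. By (G1), the cubic part of $\nabla V_0$ vanishes only at $0$. So $|\nabla V_0|\gtrsim|r|^3$ outside an annulus $\theta|\gamma|^{1/2}\le|r|\le C|\gamma|^{1/2}$, and there we take $V=V_0$. This settles the case $\gamma=0$.

In the annulus we rescale $r$ by $|\gamma|^{1/2}$, $g$ by $|\gamma|^{3/2}$ and $V$ by $\gamma^2$. Then $\tilde g=O(|\gamma|)$ in $C^4$. We define a set $\mathcal Z$ as follows.

Under (G2), the critical points of $V_0$ in the annulus are those of \eqref{table} and the mirror image of the first. They are nondegenerate, so they continue uniquely to zeros of $g$. By symmetry these lie on the axes and the diagonal. Let $\mathcal Z$ be this finite set.

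If (G2) fails, then $V_0$ is nearly radial. Let $\mathcal Z$ be the zero set of the radial component of $g$. It is empty, or it is a $C^4$ arc, close to a circular one, on which that component vanishes simply.

In both cases $|g|\gtrsim\min(1,\operatorname{dist}(r,\mathcal Z))$ in the annulus. Choose $V_1$, supported in the annulus and $O(|\gamma|)$ in $C^2$, with $\nabla V_1=-\tilde g$ on $\mathcal Z$. Near a point of $\mathcal Z$ we cut off an affine function, and we do so symmetrically. Near an arc we integrate the tangential component of $-\tilde g$ along it, extend linearly in the normal direction with the prescribed slope, and cut off.

For $V=V_0+V_1$, the field $\nabla V+g$ vanishes on $\mathcal Z$ and is $O(|\gamma|)$ in $C^1$. It is therefore $O(|\gamma||g|)$ in the annulus, which proves the lemma.
\end{proof}

\end{document}
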